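\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\textbf{BTZ Black Hole Entropy in a Spin Foam Model at Finite Newton Constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the amplitude of the solid torus in a Turaev--Viro type model with negative cosmological constant. As the boundary is refined it converges, at finite Newton constant, to the full BTZ partition function. This gives the entropy $L/4G$ and its corrections with no rotation of the level.
\end{abstract}

\section{Introduction}

The entropy of the BTZ black hole \cite{btz} is a standard test for any quantisation of three dimensional gravity. In loop quantum gravity it was obtained in \cite{fgnp} by counting intertwiners at level $k$ and then setting $k=i\lambda$. Garc\'\i a-Islas \cite{gi} applied this rotation to a horizon observable of the Turaev--Viro model and found the expected entropy divided by $\lambda$. Geiller and Noui \cite{gn} removed the unwanted factor. Their calculation still continues an integer which is the upper limit of a sum, and they note that it gives no control over subleading terms.

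Other approaches start from a negative cosmological constant. The continuum path integral gives a Virasoro character \cite{mw,gmy}. The entropy has been interpreted as a topological entanglement entropy \cite{mv,msw,bc}. The density of black hole states is built into Virasoro TQFT \cite{cez}, and into the state integrals of \cite{h,lmswy}, where it weights every edge. Characters have been derived from discrete boundaries at zero cosmological constant \cite{bd,dglr,glr}. We know of no derivation of the BTZ partition function from a simplicial model at finite Newton constant.

In this paper we give one. We use the model of Kashaev, Luo and Vartanov \cite{klv}, whose only ingredient is a weight for an ideal hyperbolic tetrahedron. Its edges carry Lebesgue measure, so no density of states is put in. We prove that its amplitude on the solid torus converges to the squared Virasoro vacuum character, boundary gravitons included, and we read off the entropy.

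The Euclidean black hole is a solid torus whose core is the horizon. Its boundary has a contractible thermal cycle $\mu$ and a spatial cycle $\nu$, with modulus $\tau=\nu/\mu=\tau_1+i\tau_2$. The inverse temperature $\beta$ and the angular potential $\vartheta$ are given by $-2\pi/\tau=\vartheta+i\beta/\ell$, where $\ell$ is the curvature radius. In terms of the horizon radii,
\begin{equation}\label{btz}
M=\frac{r_+^2+r_-^2}{8G\ell^2},\qquad J=\frac{r_+r_-}{4G\ell},\qquad L=2\pi r_+ .
\end{equation}
We set $\hbar=1$, so the Bekenstein--Hawking entropy is $L/4G$.

\section{The BTZ black hole entropy}

\subsection{The model and the result}

The rotated count of \cite{fgnp} is a product of factors $\sinh\pi(2j+1)$, one for each spin $j$ on the horizon. The rotated expectation value of \cite{gi} contains $\sinh(\pi(2j+1)/\lambda)$ instead. We shall meet both factors, but we start from a different weight.

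Fix $0<b\le1$ and put $Q=b+b^{-1}$ and $[z]=2\sin\pi bz$. The double sine function is
\[
s(z)=\exp\int_{\R+i0}\frac{\sinh((Q/2-z)t)}{4t\sinh(bt/2)\sinh(t/2b)}\,dt,\qquad 0<\re z<Q .
\]
It is meromorphic, with poles at $-b\Z_{\ge0}-b^{-1}\Z_{\ge0}$ and $s(z)\sim1/2\pi z$ at the origin. It satisfies
\begin{equation}\label{s}
s(z)s(Q-z)=1,\qquad s(z+b)=[z]s(z),\qquad |s(x+iy)|\asymp e^{-\pi(Q/2-x)|y|}
\end{equation}
as $|y|\to\infty$. The estimate is locally uniform and persists, with $\re Q$, for $b$ near the positive axis. We write $s(x\pm y)=s(x+y)s(x-y)$. If $\sum(a_j+b_j)=Q$, the pentagon identity \cite{klv} states that
\begin{equation}\label{pent}
\int\frac{dt}{i}\prod_{j=1}^3s(a_j+t)s(b_j-t)=\prod_{j,k=1}^3s(a_j+b_k),
\end{equation}
where the contour separates the left and right series of poles.

We measure angles in units in which $\pi$ becomes $Q$. A \emph{shape} on an oriented triangulation $X$ gives each tetrahedron three positive angles $x_k$ with sum $Q$, one for each pair of opposite edges. We require total angle $2Q$ around interior edges. Each interior edge carries a real label $t_e$, and $t_e=0$ on the boundary. Let $\tilde t_k$ be the sum of the labels in the $k$th pair. The amplitude is
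\begin{equation}\label{Z}
Z(X)=\int\prod_edt_e\prod_{\rm tetrahedra}\ \prod_{k\in\Z/3}s\big(x_k+i(\tilde t_{k+1}-\tilde t_{k-1})\big).
\end{equation}
By Theorem 1 of \cite{klv}, it converges absolutely. It is invariant under 2--3 moves between shaped triangulations and under the changes of angles which amount to shifting the contours.

As $b\to0$, a tetrahedron of hyperbolic volume $v$ has weight $e^{-Q^2v/\pi+O(1)}$. Its Einstein action is $\ell v/4\pi G$. We therefore set
\begin{equation}\label{G}
Q^2=\ell/4G .
\end{equation}

The boundary will be the square lattice $\Z[i]/(\Z\mu_n+\Z\nu_n)$, with $V$ vertices. We assume that $\mu_n/n$ and $\nu_n/n$ have nonzero limits and that $\nu_n/\mu_n\to\tau$ with $\tau_2>0$. The dihedral angle is a right angle on each lattice edge, and each square is cut by a flat diagonal. In Section \ref{tri} we construct, for large $n$, shaped triangulations $X_n$ of the solid torus with this boundary and with meridian $\mu_n$.

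Our main result is that for every $b\in(0,1]$ there is a constant $f=f(b)$ such that, for every $\tau$,
\begin{equation}\label{main}
\boxed{\ \lim_{n\to\infty}e^{-fV}Z(X_n)=\Big|q^{-c/24}\prod_{k\ge2}\frac1{1-q^k}\Big|^2,\qquad q=e^{2\pi i\tau},\quad c=1+6Q^2.\ }
\end{equation}
The factor $e^{-fV}$ is a local boundary counterterm. The central charge $c=3\ell/2G+1$ agrees with that of Brown and Henneaux \cite{bh} to leading order.

To describe the horizon we remove it, and cone each boundary triangle to an ideal vertex. The label of one edge ending at this vertex is set to zero to fix the gauge. A shape on the cone is a choice of Euclidean angles for the boundary triangles. The two angles opposite to an edge $e$ add up to its dihedral angle $\theta_e$, and we write them as $\theta_e/2\pm y_e$.

Let $2m$ and $2l$ be the total turning angles along $\mu$ and $\nu$, so that $2m$ is the cone angle at the horizon. At fixed $\theta$, a change of $y$ is a closed 1-form, and its periods are the changes of $m$ and $l$. The labels shift $y$ by exact forms. Hence the amplitude of the cone is an analytic function $C(m,l)$ of $\theta,m,l$ wherever there are angles with positive real parts.

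For the square lattice, and for a torus with one vertex, $m$ and $l$ are simply the periods of $y$. On the square lattice the two factors attached to a diagonal cancel by (\ref{s}). So $C(ip_1,ip_2)$ equals
\begin{equation}\label{F}
F(p_1,p_2)=\int\prod_{x\ne0}d\phi_x\prod_ew\big(\omega_e+(d\phi)_e\big),\qquad w(j)=s(Q/4\pm ij),
\end{equation}
where $\phi_0=0$ and $\omega$ is the constant 1-form with periods $p_1,p_2$. This is the self-dual Faddeev--Volkov model \cite{bms}.

We shall prove three formulas. The first is exact for all large $n$:
\begin{equation}\label{I}
Z(X_n)=\int_\R dp\,\big(F(iQ,p)+F(iQ-2ib,p)-2\cosh(2\pi bp)\,F(i/b,p)\big).
\end{equation}
The second holds for complex $p=(p_1,p_2)$:
\begin{equation}\label{II}
\frac{F(p)}{F(0)}\to e^{-\pi\mathcal Q(p)},\qquad \mathcal Q(p)=\tau_2p_1^2+\frac{(p_2-\tau_1p_1)^2}{\tau_2}.
\end{equation}
Moreover, for any $K$ and all large $n$, the ratio is bounded by $C_Ke^{-K|\re p|}$ on $|\im p|\le K$. The third involves the Dedekind function:
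\begin{equation}\label{III}
e^{-fV}F(0)\to\frac1{\sqrt{\tau_2}\,|\eta(\tau)|^2}.
\end{equation}

These imply (\ref{main}). Indeed $(Q-2b)^2=Q^2-4$ and $b^2+b^{-2}=Q^2-2$, so dominated convergence and three Gaussian integrals give
\[
\frac{Z(X_n)}{F(0)}\to\sqrt{\tau_2}\,e^{\pi\tau_2Q^2}\big(1+|q|^2-q-\bar q\big).
\]
Multiplying by (\ref{III}) gives (\ref{main}).

We now turn to the entropy. The horizon length is conjugate to the cone angle, so we define the horizon observable, for $P,\bar P\ge0$, by
\[
Z(X_n,\mathcal O_{P,\bar P})=\int_\R dp\;e^{2\pi i(P+\bar P)p}F(p,\bar P-P).
\]
By (\ref{II}), (\ref{III}) and one more Gaussian integral,
\begin{equation}\label{obs}
e^{-fV}Z(X_n,\mathcal O_{P,\bar P})\to\frac{e^{-\beta M+i\vartheta J}}{|\eta(-1/\tau)|^2},\qquad \ell M=P^2+\bar P^2,\quad J=P^2-\bar P^2 .
\end{equation}
This is the Boltzmann weight of one horizon state, dressed by boundary gravitons. Comparison with (\ref{btz}) gives $r_+=2\sqrt{G\ell}\,(P+\bar P)$, and so $L/4G=2\pi Q(P+\bar P)$.

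Put $\tau'=-1/\tau$ and $\rho(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b)$. The elementary integral
\[
\int_0^\infty\rho(P)e^{2\pi i\tau'P^2}dP=(-i\tau')^{-1/2}q^{-Q^2/4}(1-q)
\]
shows that (\ref{main}) is the integral of (\ref{obs}) against $\rho(P)\rho(\bar P)\,dP\,d\bar P$. By uniqueness of the Laplace transform, no other density has this property for all $\tau$. The entropy of the horizon is therefore
\begin{equation}\label{S}
S=\log\rho(P)\rho(\bar P)=\frac L{4G}+\log2+\sum_{x\in\{bP,\,P/b,\,b\bar P,\,\bar P/b\}}\log\big(1-e^{-4\pi x}\big).
\end{equation}
It remains to construct $X_n$ and to prove (\ref{I}), (\ref{II}) and (\ref{III}).

\subsection{The triangulated solid torus}\label{tri}

We build $X_n$ by adding tetrahedra to a solid torus made of a single tetrahedron, in the spirit of \cite{gs}. We drop the index on $\mu$ and $\nu$.

On the square lattice take for $y$ the constant real form with periods $(Q,Q/3)$. It is $O(1/n)$, so all angles are positive. The triangles define a similarity structure on the torus, with turning $2\pi$ along $\mu$ and $2\pi/3$ along $\nu$. Such a structure develops onto the universal cover of $\mathbb C\setminus\{0\}$ \cite{th}. Call the coordinate $\zeta$.

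The class $3\nu-\mu$ has no turning and acts by a dilation. The orbit of one vertex thus lies on rays separated by angles $2\pi/3$. Triangulating each sector in a zigzag gives a straight triangulation $\Delta_0$ of the torus with one vertex and with edges $\nu$, $2\nu-\mu$, $3\nu-\mu$. Write their dihedral angles as $2A+2r$, $2B$, $2r$, with $A+B+2r=Q$. Then
\begin{equation}\label{C0}
C_0(m,l)=s(A+r\pm l)\,s\big(B\pm(2l-m)\big)\,s\big(r\pm(3l-m)\big).
\end{equation}
Positivity at $(m,l)=(Q,Q/3)$ gives $A+r>Q/3$, $B>Q/3$ and $r>0$. Hence $r<Q/3$ and $A>0$.

Now take a tetrahedron $0123$ and glue the face $012$ to $123$. This is the standard one-tetrahedron solid torus $X^{0}$. Its boundary is $\Delta_0$ and its meridian is $\mu$. The angles $A,B,2r$ on the edges $01,02,03$ give it the same boundary angles as the cone, and
\[
Z(X^0)=s(A)s(B)s(2r).
\]

Insert the other lattice vertices one at a time. Then flip edges with $\theta_e>Q$ for as long as there are any. At each step attach to the solid torus the ideal tetrahedron spanned by the four points involved. The same tetrahedron, attached to the cone over $\Delta_k$, gives the cone over $\Delta_{k+1}$ by a shaped 2--3 or 3--2 move which preserves $m$ and $l$. So the solid tori $X^k$ are shaped and have the same boundary angles as the cones.

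If a new vertex falls on an edge, we treat it as slightly displaced: we insert it in an adjacent triangle and flip that edge at once. Both attached tetrahedra stay nondegenerate when the displacement tends to zero.

To see that the flips stop, let $H^2+|\zeta|^2$ be the function which is affine on each triangle and equals $|\zeta|^2$ at the vertices. Each flip lowers it, so no triangulation recurs. Also $H\le C|\zeta|$ throughout, because $H/|\zeta|$ is a function on the compact torus. On an edge $\zeta_1\zeta_2$ we have $H^2=|\zeta-\zeta_1||\zeta-\zeta_2|$, and this bounds $|\zeta_2/\zeta_1|$. A straight edge also subtends less than $\pi$ at the origin. So only finitely many edges can occur on the torus.

At the end the function is locally convex, and so is the one defined by the squares. A locally convex interpolation lies below any other, so the two coincide. The second is creased along every lattice edge. Hence the final boundary consists of the squares with diagonals.

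We let $X_n$ be any triangulation obtained in this way, or related to one by the moves which preserve (\ref{Z}).

\subsection{The filling formula}

We show that
\begin{equation}\label{fill}
Z(X^k)=\int\frac{dl}i\,\big(C_k(Q,l)+C_k(Q-2b,l)-2\cos(2\pi bl)\,C_k(Q-b,l)\big),
\end{equation}
where each term is integrated on a vertical line on which its angles have positive real parts. A filling formula of this kind was proposed for chiral state integrals in \cite{bgl,gry}. For the 3D index, an analogue was proved with layered solid tori in \cite{chr}.

We begin with $k=0$. By (\ref{s}), $C_0$ decays as $e^{-2\pi(Q+\re A)|\im l|}$, so both sides are analytic in $A,B$. It is enough to take $d=(A+B)/2$ real and much smaller than $b$, with $|A-B|$ much smaller than $d$.

Put $m=Q-2a$ and $l=y+m/2$, so that $a\in\{0,b,b/2\}$. Apply (\ref{pent}) with parameters $(2y,-2y,A)$ and $(r+l,r-l,B)$. This gives
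\begin{align*}
C_0&=s(2r)\int\frac{dt}i\,s(A+t)s(B-t)K_a(t,y),\\
K_a&=\frac{s(a-d-t-y)\,s(a+d+y)\,s(t\pm2y)}{s(a+d+t-y)\,s(a-d+y)} .
\end{align*}
We use the lines $\re y=-0.4d$ and $\re t=0.9d$. They separate the poles correctly for $a=b$ and $a=b/2$. For $a=0$ the single pole $t=-d-y$ is on the wrong side. Its residue must be added, and after integration over $y$ it contributes
\begin{equation}\label{res}
s(2r)\int_{\re t=-0.6d}\frac{dt}i\,\Gamma(t),\qquad \Gamma(t)=\frac{s(A+t)s(B-t)s(-t)s(2d+3t)}{s(2d+2t)} .
\end{equation}

The remaining double integrals converge absolutely. Before the cosine is included, their integrands decay at least as $\exp(-\pi Q\max(|\im t|,2|\im y|))$, up to $O(d)$ in the rate. In the last term of (\ref{fill}) we have $-2\cos2\pi bl=2\cos2\pi by$. With $D_\pm(y)=[t\mp2y]K_{b/2}(t,y)$, we claim that
\begin{equation}\label{tel}
[t]\big(K_0+K_b+2\cos(2\pi by)K_{b/2}\big)=D_+(y)-D_+(y+\tfrac b2)+D_-(y)-D_-(y-\tfrac b2).
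\end{equation}
The $K_{b/2}$ term on the left equals $D_+(y)+D_-(y)$. By the shift relation in (\ref{s}), the other four terms have a common factor, and (\ref{tel}) reduces to
\begin{multline*}
[t]\big([d+t-y][y-d]-[d+t+y][d+y]\big)\\
+[d+y][d+t-y][t+2y]+[d+t+y][d-y][t-2y]=0 .
\end{multline*}
This holds because, with $\{z\}=2\cos\pi bz$, the first line is $[t]\big(\{2d+t\}\{2y\}-2\{t\}\big)$ and the second is its negative.

Integrate (\ref{tel}) over $y$. The function $D_-$ has no pole between its two lines. The function $D_+$ has only the pole $y=b/2-d-t$, which yields
\[
\frac{s(b-t)s(2d+3t)}{s(2d+2t)}=-[t]\,\frac{s(-t)s(2d+3t)}{s(2d+2t)} .
\]
So the double integrals add up to $-s(2r)\int_{\re t=0.9d}\Gamma\,dt/i$. The only pole of $\Gamma$ between this line and the line in (\ref{res}) is $t=0$. Its contribution is $s(2r)s(A)s(B)$, which proves (\ref{fill}) for $k=0$.

For the induction, keep any vertices which fell on edges slightly displaced, and first take $b$ small. The three values of $m/Q$ are then close to $1$. So all the finitely many cones and Pachner moves have positive shapes for all three values. We carry the identity along for boundary angles with these real parts and arbitrary imaginary parts.

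Attaching a tetrahedron acts on $Z(X^k)$ and on $C_k(m,l)$ by the same linear operation, which does not depend on $m$ or $l$. For an insertion it is multiplication by the weight of the tetrahedron. For a flip it is integration against that weight over the label of the buried edge. By Pachner invariance it turns $C_k$ into $C_{k+1}$. The integrands decay exponentially at a rate of order $Q$, which dominates $\cos2\pi bl$. The operation therefore commutes with the integral over $l$, and (\ref{fill}) passes to $k+1$.

On the final boundary, for large $n$, the line $\re l=0$ is allowed for all $0\le m\le Q$. By (\ref{s}) the integrand is bounded by a constant times $\exp(-\frac{\pi Q}2\sum_e|\im y_e|)$, and $\sum_e|\im y_e|\ge|\mu||l|$. Thus both sides of (\ref{fill}) are analytic in $b$ near $(0,1]$, with the angles fixed as fractions of $Q$. The identity extends to all such $b$. Letting the displacements tend to zero proves (\ref{I}).

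\subsection{Random conductances}\label{cond}

We study (\ref{F}) as a mixture of Gaussian models, following \cite{bs}. Monotonicity and duality for such mixtures were developed in \cite{bu}. Constants $C$ and $c_0>0$ may depend on $b$ and on the limiting lattice.

Let $U(j)=-\log(w(j)/w(0))$. The definition of $s$ and a geometric series give
\[
U(j)=\int_0^\infty\frac{(1-\cos jt)\sinh(Qt/4)}{t\sinh(bt/2)\sinh(t/2b)}\,dt=\sum_a\log\frac{1+j^2/(a+Q/4)^2}{1+j^2/(a+3Q/4)^2},
\]
where $a=k_1b+k_2/b$ with $k_1,k_2\ge0$. Both $t/\sinh(bt/2)$ and $\sinh(Qt/4)/\sinh(t/2b)$ are positive definite, so $U''\ge0$. Also $U'$ and $U''$ are bounded, and $U(j)\ge c_0\min(j^2,|j|)$.

The sum shows that $w$ is completely monotone in $j^2$. By Bernstein's theorem,
\[
w(j)=\int_0^\infty e^{-\pi\kappa j^2}\varrho(d\kappa)
\]
for a positive measure $\varrho$. It has an exponential moment, since $w$ is analytic at $0$. The function $w$ is its own Fourier transform \cite{bms}. This means that $\kappa\mapsto1/\kappa$ maps $\varrho$ to $\kappa^{-1/2}\varrho$.

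On a finite graph we also allow a mass term $e^{-\pi u\sum\phi_x^2}$. Integrating out $\phi$ gives the conductances a law proportional to
\[
\det(\Delta_\kappa+u)^{-1/2}\prod_e\varrho(d\kappa_e),
\]
where $\Delta_\kappa$ is the weighted Laplacian. For $u=0$ one vertex is pinned, and the determinant is the spanning tree polynomial $\mathcal T(\kappa)$.

Given the other edges, $\kappa_e$ has law proportional to $(\kappa_e+\hat\kappa_e)^{-1/2}\varrho(d\kappa_e)$. Here $\hat\kappa_e$ is the effective conductance of the rest of the network between the ends of $e$. This law increases stochastically with $\hat\kappa_e$. Coupling the heat bath dynamics then gives two facts.
\begin{enumerate}
\item[(a)] The field $\kappa$ lies between two i.i.d.\ fields, with laws proportional to $\kappa^{-1/2}\varrho$ and $\varrho$. So $\kappa_e$ and $1/\kappa_e$ have uniform exponential tails, and their averages obey the usual large deviation upper bounds.
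\item[(b)] Given $\kappa$ outside a box $B_R=[-R,R]^2$, the law inside dominates the massless free measure. It is dominated by the wired measure of the same mass, in which $\phi=0$ on $\partial B_R$.
\end{enumerate}

We next show that, for $u=0$ and a central edge $e$,
\begin{equation}\label{gap}
0\le\E^{\rm wired}_R\kappa_e-\E^{\rm free}_R\kappa_e\le CR^{-1/4}.
\end{equation}
Let $\Phi(z)=\log\int e^{-z\sum U(d\phi)}$ for $1/2\le z\le2$. The integral over the interior of the box is an even log-concave function of the boundary values, by Pr\'ekopa's theorem. So it is largest at zero. Since $U'$ is bounded, it loses at most a factor $e^{CR}$ when these values lie in $[-1,1]$. Hence the free and wired versions of $\Phi$ differ by $O(R)$.

For a log-concave density in dimension $N$, the variance of its logarithm is at most $N$ \cite{fmw}. Thus $0\le\Phi''\le CR^2$. The two values of $\Phi'(1)=-\E\sum U$ therefore differ by $O(R^{3/2})$.

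Given $\kappa$, the variable $(d\phi)_e$ is Gaussian with variance $1/2\pi x$, where $x=\kappa_e+\hat\kappa_e$. The conditional mean $\Psi(x)$ of $U$ is at least $c_0/(1+x)$. Couple the free field $\kappa$ below the wired field $\kappa'$. Convexity of $U$ gives $\Psi(x')\le\sqrt{x/x'}\,\Psi(x)$, and so
\[
\Psi(x)-\Psi(x')\ge c_0\,\frac{\kappa'_e-\kappa_e}{x'(1+x')} .
\]
If $e$ has an interior end, $x'$ is at most the sum of the four conductances there, and $\kappa_e'-\kappa_e\le x'$. Cauchy--Schwarz then gives $\E(\kappa'_e-\kappa_e)\le C(\E[\Psi(x)-\Psi(x')])^{1/2}$. The average of this over the box is $O(R^{-1/4})$. By (b), the gap at the centre of $B_{2R+2}$ is no larger than the gap at any parallel edge of $B_R$. This proves (\ref{gap}).

It follows that free boxes, wired boxes and massless tori have a common local limit $\mathbb P_\infty$. It has the lattice symmetries, and it is mixing by (b). For a planar graph $\mathcal T(\kappa)=\mathcal T_{\rm dual}(1/\kappa)\prod\kappa_e$, and duality exchanges free and wired boxes. So under $\mathbb P_\infty$ the field $1/\kappa$ on the dual lattice again has law $\mathbb P_\infty$.

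A mass $u$ changes the wired measure in total variation by at most $Cu\,\E\,{\rm Tr}\,\Delta_\kappa^{-1}\le CuR^3$. Taking $R=n^{1/4}$, we see that on our tori $\E\kappa_e=\E_\infty\kappa_e+O(n^{-1/16})$ for $u\le1/n$. Consequently there are couplings with
\begin{equation}\label{coup}
\E|\kappa_e-\kappa'_e|\le Cn^{-1/16}
\end{equation}
in two situations. The first is one torus with masses $0$ and $u$, on all edges, since these laws are ordered. The second is two tori of size of order $n$, on a box of radius $c_0n$, since both dominate the free measure on a box twice as large.

\subsection{The limit of the ratios}

Gaussian integration gives
\[
F(p)/F(0)=\E\,e^{-\pi\sigma(p)},
\]
where the quadratic form $\sigma(p)$ is the minimum of $\sum\kappa_ej_e^2$ over closed forms $j$ with periods $p$. We show that the homogenised conductance is exactly $1$, by Keller's duality argument \cite{ke}.

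For a unit vector $\xi$ let
\[
\bar\kappa=\inf_\psi\E_\infty\sum_{i=1,2}\kappa_i(\xi_i+D_i\psi)^2 .
\]
Here $\psi$ runs over bounded continuous local functions of $\kappa$, and $D_i$ is the difference under the unit shift. By symmetry $\bar\kappa$ does not depend on $\xi$. If $j$ is the minimiser in the $L^2(\kappa)$ closure, then $\kappa j$ is divergence free with mean $\bar\kappa\xi$. Rotated by a right angle, it is a closed form on the dual lattice. Its mean has length $\bar\kappa$, and its energy for the conductances $1/\kappa$ is $\bar\kappa$.

Its mean zero part $\alpha$ is a limit of gradients of bounded functions. To see this, let $\chi$ be the potential of $\alpha$ with $\chi(0)=0$. The ergodic theorem gives $\E|\chi(x)|=o(|x|)$. Let $\psi_R$ be minus the average over $B_R$ of $\chi$ truncated at $\pm R$. Then $|D_i\psi_R|\le|\alpha_i|+C$, and $D_i\psi_R\to\alpha_i$ in probability. Dominated convergence gives convergence in $L^2(1/\kappa)$. Each $\psi_R$ can in turn be approximated by continuous local functions.

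So the rotated form is admissible in the dual problem, whose constant is also $\bar\kappa$. This gives $\bar\kappa\cdot\bar\kappa^2\le\bar\kappa$, that is, $\bar\kappa\le1$.

Now rescale the torus by $1/n$. Spatial averages of local functions converge in probability, because the local limit is ergodic and (a) bounds all moments. Fix $\epsilon>0$ and near minimisers $\psi_i$ for the two coordinate directions. Given a smooth 1-form $\alpha$, add to its discretisation the gradient of $n^{-1}\sum_i\alpha_i(x/n)\psi_i$, with $\psi_i$ shifted to $x$. The energy of the result is at most $(1+\epsilon)\int|\alpha|^2+o(1)$.

By self-duality, the discretisation of a smooth vector field $Y$ can likewise be corrected by a curl to a flow $Y_n$ with $\sum Y_n^2/\kappa\le(1+\epsilon)\int|Y|^2+o(1)$. The curl is invisible to closed forms $j$. The inequality
\[
\sum\kappa j^2\ge2\sum Y_nj-\sum Y_n^2/\kappa
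\]
thus gives the matching lower bound.

For constant $\alpha$ and $Y$ we obtain $\sigma(p)\to\mathcal Q(p)$ in probability. For general ones we obtain $\Gamma$-convergence of $\sum\kappa(d\phi)^2$ to $\int|\nabla\phi|^2$, almost surely along subsequences. By H\"older's inequality and (a), functions of bounded energy and zero mean are bounded in $W^{1,3/2}$, and hence precompact in $L^2$. Let $0=\varepsilon_0<\varepsilon_1\le\dots$ be the eigenvalues of $\Delta_\kappa$. It follows that each $n^2\varepsilon_k$ converges in probability to the same limit as for $\kappa\equiv1$.

For the bounds, let $\langle\cdot\rangle$ denote a spatial average. For real $p$ we have
\[
c_0|p|^2/\langle1/\kappa\rangle\le\sigma(p)\le C|p|^2\langle\kappa\rangle,
\]
where the lower bound uses $\sum|j_e|\ge c_0n|p|$. By (a), $\langle1/\kappa\rangle$ exceeds a large $x$ with probability at most $e^{-c_0n^2x}$. Taking $x=\max(C,|p|/n)$ gives
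\[
\E e^{-2\pi\sigma(p)}\le2e^{-c_0\min(|p|^2,\,n|p|)} .
\]
Also by (a), $\E e^{2\pi\sigma(v)}$ is bounded for bounded real $v$ and large $n$. Since $|e^{-\pi\sigma(p+iv)}|=e^{-\pi\sigma(p)+\pi\sigma(v)}$, Cauchy--Schwarz gives the bound stated after (\ref{II}). Uniform integrability gives the limit. This proves (\ref{II}).

We shall also need
\begin{equation}\label{weyl}
\E(n^2\varepsilon_k)^{-2}\le Ck^{-3/2},\qquad k\ge1 .
\end{equation}
Cover the torus with bounded overlap by at most $k$ boxes of side of order $n/\sqrt k$, using the whole torus when $k$ is small. On each, $\sum(\phi-\langle\phi\rangle)^2\le C(\sum|d\phi|)^2$. By min--max, $n^2\varepsilon_k\ge c_0k/K$, where $K$ is the largest box average of $1/\kappa$. Since $\E K^4\le Ck$, (\ref{weyl}) follows.

\subsection{The boundary gravitons}

For $\kappa\equiv1$, Theorem 1 of \cite{cjk} and Kronecker's limit formula give
\[
\mathcal T(1)=e^{c_2V}\tau_2|\eta(\tau)|^4(1+o(1)),
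\]
with $c_2$ independent of the torus. Put $\delta=V^{-1}\log\big(F(0)\,\mathcal T(1)^{1/2}\big)$. We show that $\delta-\delta'=o(n^{-2})$ for any two sequences of tori of the kind considered.

This is enough for (\ref{III}). Applied to square tori of sides $n$ and $n'\in[n,2n]$, and summed over dyadic scales, it gives $\delta=\delta_\infty+o(n^{-2})$ for squares. The same then holds for every shape, and $f=\delta_\infty-c_2/2$.

Let $g(u)=\E(\Delta_\kappa+u)^{-1}(0,0)$, with the law of mass $u$, and let $g^0(u)$ be the same for $\kappa\equiv1$. Differentiating the ratio of the two massive partition functions in $u$ gives
\[
\delta=2\log w(0)+\frac12\int_0^\infty(g-g^0)\,du .
\]
Let $D(t)$ be the difference of $g-g^0$ between the two tori at $u=t/n^2$. We must show that $\int_0^\infty D\,dt\to0$. Fix a small $\gamma>0$, and a box $B_R$ with $R=c_0n$ which embeds in both tori.

\medskip\noindent\emph{Large masses.} Run the stationary Langevin dynamics on both tori with the same noise in $B_R$, as in \cite{fs}. In the box the difference $\psi$ of the fields solves $\dot\psi=-\Delta_a\psi-2\pi u\psi$, with time dependent conductances $0\le a\le\sup U''$.

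Test with $\chi^2\psi$, where $\chi=e^{-\theta|x|}$ is cut off at $\partial B_R$ and $\theta=c_0\min(1,\sqrt u)$. Use
\begin{equation}\label{cacc}
(d\psi)\,d(\chi^2\psi)=(d(\chi\psi))^2-\psi_x\psi_y(d\chi)^2
\end{equation}
on each edge $xy$. The interior error terms are absorbed by the mass. Since $\E\phi_x^2\le1/2\pi u$, stationarity gives $\E\psi_0^2\le CRu^{-2}e^{-2\theta R}$. As $g=2\pi\E\phi_0^2$, we get
\[
|g-g'|\le CR^{1/2}u^{-3/2}e^{-\theta R}.
\]
The same holds for $g^0$. So the range $t\ge n^\gamma$ contributes $o(1)$.

\medskip\noindent\emph{Changing the conductances.} Let $t\le n^\gamma$. Suppose that two fields on one torus obey the bounds in (a) and (\ref{coup}). We claim that, for small enough $\gamma$,
\begin{equation}\label{stab}
\E\big|(\Delta_\kappa+u)^{-1}(0,0)-(\Delta_{\kappa'}+u)^{-1}(0,0)\big|\le Cn^{-2\gamma}.
\end{equation}
Put $h=(\Delta_\kappa+u)^{-1}(\delta_0-1/V)$, and define $h'$ likewise. The difference in (\ref{stab}) is $\sum(\kappa'-\kappa)\,dh\,dh'$.

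Consider the event that $n^{-\gamma}\le\kappa_e\le n^\gamma$ everywhere and that $\langle\kappa^2+\kappa^{-4}\rangle\le K$ on every box of side at least $n^\gamma$, and likewise for $\kappa'$. For a constant $K$ independent of $\gamma$, it fails with probability smaller than any power of $n$. Its complement is negligible, because $|h|\le C\sum1/\kappa_e$.

On this event, $|h|$ and $\sum\kappa(dh)^2$ are at most $Cn^\gamma\log n$. Away from the origin $|\Delta_\kappa h|\le Cn^{2\gamma-2}\log n$. Let $\mathsf e=\kappa(dh)^2$, and let $B$ be a box of side at least $n^\gamma$ whose double $2B$ avoids the origin. Apply (\ref{cacc}) to $h-\langle h\rangle_{2B}$, then the Sobolev inequality from $W^{1,4/3}$ to $L^4$, then H\"older's inequality. This gives
\[
\langle\mathsf e\rangle_B\le C\langle|dh|^{4/3}\rangle_{2B}^{3/2}+Cn^{5\gamma-2}\le C\langle\mathsf e^{4/5}\rangle_{2B}^{5/4}+Cn^{5\gamma-2}.
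\]
The average of $\mathsf e$ over cells of side $n^\gamma$ satisfies such a reverse H\"older inequality on all scales. Gehring's lemma \cite[Ch.~V]{gia} then gives an exponent $p>2$, depending only on $K$, such that
\[
\langle|dh|^p\rangle^{1/p}\le Cn^{C_1\gamma}/r
\]
on each dyadic annulus of radius $r$. Here $C_1$ is absolute. For $r\le Cn^\gamma$ the bound follows directly from the total energy.

Let $1/p'+2/p=1$. H\"older's inequality on each annulus, together with (\ref{coup}) and (a), bounds the left side of (\ref{stab}) by $Cn^{2C_1\gamma-1/(32p')}\log n$. Since $p'$ does not depend on $\gamma$, the claim follows.

\medskip\noindent\emph{Changing the torus.} Let $t_0\le t\le n^\gamma$, with $t_0$ a large constant. Suppose that two networks agree on $B_R$. Their Green functions at $(0,0)$ lie between the Dirichlet and Neumann ones of the box. The difference $h$ of the latter two, with source at $0$, solves $(\Delta_\kappa+u)h=0$ inside. Its energy $\mathcal E(B_R)=\sum\kappa(dh)^2+u\sum h^2$ equals $h(0)$.

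Cut the box into cells of side $r\simeq u^{-1/2}$, and let $K$ be the largest cell average of $\kappa+1/\kappa$. There are $O(t)$ cells, so $\E K^5\le Ct^{1/4}$ by the twentieth moments.

By the maximum principle, $|h|$ on $B_r(x)$ is at most the mean of $|h|$ plus the sum of $|dh|$ along any surrounding square. Averaging over the squares inside $B_{2r}(x)$ gives
\[
\sup_{B_r(x)}h^2\le CK\,\mathcal E(B_{2r}(x)).
\]
With (\ref{cacc}) this yields $\mathcal E(B_{R'/2})\le CK^2t^{-1}\mathcal E(B_{R'})$ for $R'=R$ and $R'=R/2$. Hence $h(0)^2\le CK^5t^{-2}h(0)$, and $\E h(0)\le Ct^{-7/4}$.

Now couple the two tori as in (\ref{coup}), and replace the conductances of the first in $B_R$ by those of the second. By (\ref{stab}) and the last estimate, which also applies to $\kappa\equiv1$,
\begin{equation}\label{mid}
|D(t)|\le Ct^{-7/4}+Cn^{-2\gamma},\qquad t_0\le t\le n^\gamma .
\end{equation}

\medskip\noindent\emph{Small masses.} Define $\tilde D$ like $D$, but with expectations taken in the massless law. By (\ref{stab}), $|D-\tilde D|\le Cn^{-2\gamma}$ for $t\le n^\gamma$. The zero mode cancels in $g-g^0$. So $\tilde D(t)-\tilde D(t')$ is a signed sum of four terms
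\[
\frac{n^2}V\,\E\sum_{k\ge1}\frac{t'-t}{(n^2\varepsilon_k+t)(n^2\varepsilon_k+t')},
\]
one random and one with $\kappa\equiv1$ for each torus. By (\ref{weyl}) each is at most $C|t-t'|$. By the convergence of the eigenvalues they cancel in pairs as $n\to\infty$, for fixed $t,t'>0$.

Taking $t'$ large in (\ref{mid}) shows that $\tilde D(t)\to0$ for every $t>0$. It is bounded on $(0,t_0]$ and obeys (\ref{mid}) beyond. Dominated convergence gives $\int_0^{n^\gamma}D\,dt\to0$. This proves (\ref{III}), and with it (\ref{main}) and (\ref{S}).

\section{Conclusions}

A convergent spin foam with negative cosmological constant reproduces the BTZ partition function exactly, for every $G\le\ell/16$. The Virasoro character and the density $\rho$ are well known. What is new is that they follow from the tetrahedral weight alone.

Let us compare (\ref{S}) with the earlier calculations. If we put formally $b^2=1/\lambda$ and $P=b(2j+1)/2$, then
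\[
\rho(P)=4\sqrt2\,\sinh\frac{\pi(2j+1)}\lambda\,\sinh\pi(2j+1).
\]
The first factor is the weight of \cite{gi}, and the second is that of \cite{fgnp,gn}. This suggests that the factor $1/\lambda$ arose because the quantum dimension contains only the smaller of the two.

The corrections left open in \cite{gn} are now determined. At $\vartheta=0$ and high temperature, (\ref{main}) equals $e^{\pi^2c\ell/3\beta}$ up to exponentially small relative terms. This is the form which gives Carlip's correction $-\frac32\log S$ to the density of all states at fixed energy \cite{ca}.

There are also limits to what we have shown. The action of one tetrahedron fixes (\ref{G}) only up to $O(1)$, so the coefficient $1/4$ is derived, while a relative shift of order $G/\ell$ is a convention for $G$. We have used a square boundary lattice, and we have proved independence of the bulk triangulation only within the class of Section \ref{tri}. Finally, we have treated one topology, and its density of states is continuous. Taking $\mu$ to be any other primitive cycle gives the other terms of the sum in \cite{mw}, with the same $f$, but we do not address that sum or the existence of a discrete spectrum.

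\end{document}
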